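\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dt}{\frac{\mathrm d}{\mathrm d\tau}}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}
\title{Global solutions and self-similar thermals for the Boussinesq system with horizontal dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Boussinesq system on $\RR^3$ with viscosity and diffusion in the horizontal directions only, without symmetry and without background stratification. We prove that small localized data carrying a nonzero total heat $M$, not too small compared with their size, generate global smooth solutions. All these solutions converge to one self-similar solution, which depends only on $M$ and is axisymmetric without swirl. The temperature decays in $L^2$ exactly like $t^{-3/4}$, the rate of the three-dimensional heat equation, although the linearized system gives only $t^{-1/2}$. The gain is nonlinear: buoyancy creates a vertical current whose shear turns horizontal diffusion into vertical diffusion. The proof rests on an averaging lemma that is stable under rough perturbations of this current.
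\end{abstract}

\section{Introduction}

The Boussinesq equations model an incompressible fluid set in motion by differences of temperature. In geophysical applications the horizontal eddy diffusivities are often much larger than the vertical ones. Neglecting the latter leads to
\begin{equation}\label{B}
\begin{cases}
(\partial_t+u\cdot\nabla)u-\Delta_hu+\nabla p=\rho e_z,\qquad (t,x)\in\RR_+\times\RR^3,\\
(\partial_t+u\cdot\nabla)\rho-\Delta_h\rho=0,\\
\dv u=0,\qquad (u,\rho)|_{t=0}=(u_0,\rho_0).
\end{cases}
\end{equation}
Here $x=(x_h,z)$, $\Delta_h=\partial_1^2+\partial_2^2$, $\rho$ is the temperature, and the velocity $u=(v,w)$ has horizontal part $v$ and vertical part $w$. The total heat $M=\int\rho\dd x$ is conserved.

In the plane, large solutions are global under several kinds of partial dissipation \cite{Ch,HL,DP,CW}. In three dimensions such results are known for axisymmetric flows without swirl. T.~Hmidi and F.~Rousset \cite{HR} treated the case of full viscosity, and C.~Miao and X.~Zheng \cite{MZ} treated \eqref{B}. P.~Dreyfuss and H.~Houamed \cite{DH} weakened the regularity assumptions of \cite{MZ}. For data without symmetry they obtained solutions on $[0,T]$ under a smallness condition that depends on $T$.

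Global small solutions without symmetry are known in two neighbouring situations. The first is $\rho=0$, that is, the anisotropic Navier--Stokes system \cite{CDGG}, whose asymptotics are described in \cite{F}. The second is the perturbation of the stable stratification $\rho=z$, studied by R.~Ji, L.~Yan and J.~Wu \cite{JYW} and by M.~Fujii and Y.~Li \cite{FL}. Recent versions with other thermal diffusions are in \cite{YZZ,DW}. In both situations the energy is bounded, and the known decay rates come from the linearized equations.

A localized release of heat in an unstratified fluid, called a \emph{thermal}, behaves differently. Even with full dissipation the norm $\|u(t)\|_{L^2}$ grows like $t^{1/4}$ when $M\ne0$, as L.~Brandolese and M.~E.~Schonbek proved \cite{BS}; see also \cite{BM,KP}. The reason is that $M$ is invariant under the scaling
\[
u\mapsto\lambda u(\lambda^2t,\lambda x),\qquad\rho\mapsto\lambda^3\rho(\lambda^2t,\lambda x).
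\]
The scale invariant quantity $t^{3/4}\|\rho(t)\|_{L^2}$ is just bounded for the three-dimensional heat flow. For the horizontal heat flow it grows like $t^{1/4}$. So the linearization of \eqref{B} eventually leaves the regime in which the energy estimates close, however small the data are.

We show that the nonlinear term supplies the missing decay. Let us describe how. Seen at the scale $\sqrt t$, the temperature first spreads into a flat sheet of mass $M$. This sheet drives a vertical velocity which, on the sheet, equals
\[
\frac M{\sqrt t}\,W_0\Big(\frac{x_h}{\sqrt t}\Big),\qquad W_0=\tfrac12|D_h|G,\qquad G(x_h)=\frac1{4\pi}e^{-|x_h|^2/4}.
\]
Since $W_0$ is not constant, particles that diffuse horizontally rise by different amounts. After a time $M^{-2}$ the sheet therefore has thickness $|M|\sqrt t$. In the variable $\zeta=z/M$ this effect is of order one.

For a prescribed smooth current this is shear dispersion \cite{T}, or hypoellipticity \cite{H}. In our problem the current is unknown, and we control it only in the energy space. We use instead the Fourier argument of the velocity averaging lemmas \cite{GLPS}, in the limiting case of one full derivative on the right-hand side due to B.~Perthame and P.~E.~Souganidis \cite{PS}. It shows that high vertical frequencies are damped by an arbitrarily large factor as soon as $w/M$ is close to $W_0$ in a norm without derivatives. We combine this with Gaussian weighted estimates in self-similar variables, in the spirit of Th.~Gallay and C.~E.~Wayne \cite{GW}.

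To state the results, let $K(x_h)=e^{|x_h|^2/4}$ and $\|f\|_K=\|K^{1/2}f\|_{L^2}$. With $\omega=\operatorname{curl}u$, we measure the data by
\[
E=\|u_0\|_{L^2}+\|\omega_0\|_K+\|(1+z^2)\rho_0\|_K .
\]

\begin{theorem}\label{T1}
There is $\varepsilon_0>0$ with the following property. Let $u_0,\rho_0\in C_c^\infty(\RR^3)$ satisfy $\dv u_0=0$ and
\begin{equation}\label{hyp}
0<|M|\le\varepsilon_0,\qquad E\le|M|^{9/10}.
\end{equation}
Then \eqref{B} has a unique solution in $\bigcap_mC(\RR_+;H^m)$, and for all $t\ge0$
\[
\|\rho(t)\|_{L^2}\le|M|^{1/3}(1+t)^{-3/4},\qquad\|\nabla u(t)\|_{L^2}\le|M|^{1/3}(1+t)^{-1/4}.
\]
\end{theorem}

\begin{remark}
For any fixed data with $\int\rho_0\neq0$, the data $\varepsilon(u_0,\rho_0)$ satisfy \eqref{hyp} when $\varepsilon>0$ is small. The temperature may change sign and the flow may have swirl.
\end{remark}

\begin{theorem}\label{T2}
If $\varepsilon_0$ is small enough, there are $\gamma>0$ and, for each $0<|M|\le\varepsilon_0$, a vector field $U_M\in H^1$ and a probability density $R_M\in L^2$ with the following properties.
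\begin{enumerate}[(i)]
\item The pair
\[
u_M(t,x)=\frac1{\sqrt t}\,U_M\Big(\frac x{\sqrt t}\Big),\qquad
\rho_M(t,x)=\frac{\operatorname{sgn}M}{t^{3/2}}\,R_M\Big(\frac{x_h}{\sqrt t},\frac z{M\sqrt t}\Big)
\]
solves \eqref{B} in the sense of distributions, with initial value $(0,M\delta_{x=0})$. It is axisymmetric without swirl.
\item Every solution of Theorem~\ref{T1} with total heat $M$ satisfies, as $t\to\infty$,
\[
t^{-1/4}\|u(t)-u_M(1+t)\|_{L^2}+t^{3/4}\|\rho(t)-\rho_M(1+t)\|_{L^2}=O(t^{-\gamma}).
\]
\item As $M\to0$, we have $U_M/M\to U$ and $R_M\to\Theta$ in $L^2$. Here $U$ is the explicit field \eqref{U}, and $\Theta$, defined by \eqref{Theta}, is a probability density.
\end{enumerate}
\end{theorem}

\begin{remark}
In particular $t^{3/4}\|\rho(t)\|_{L^2}\to|M|^{1/2}\|R_M\|_{L^2}>0$. The rate of Theorem~\ref{T1} is thus sharp, and $\|\rho(t)\|_{L^2}/\|e^{t\Delta_h}\rho_0\|_{L^2}\to0$. By (iii), the amplitude of a weak thermal is to leading order independent of the amount of heat released. Only its thickness is proportional to $|M|$.
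\end{remark}

\begin{remark}
These are small data results. They do not decide the regularity of large solutions without symmetry, or of large axisymmetric solutions with swirl. The case $M=0$, in which the current $MW_0$ is absent, is not covered either.
\end{remark}

Section~2 introduces the weighted norms and the self-similar variables. Section~3 contains the a priori estimates for the temperature equation, including the averaging lemma. Theorems~\ref{T1} and~\ref{T2} are proved in Sections~4 and~5. The Appendix gives a continuation criterion and justifies the weighted computations.

\medskip\noindent\textbf{Notations.} The letter $C$ denotes constants independent of the data and of $M$. We use $\|\cdot\|_K$ and its inner product $\langle\cdot,\cdot\rangle_K$ both on $\RR^2$ and on $\RR^3$, and we put
\[
[f]=\|\nabla_hf\|_K,\qquad\|g\|_\flat=\|g\|_{L^\infty_zL^4_h},\qquad I_n=[n,n+1].
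\]
The norm $\|\cdot\|_\flat$ is unchanged by dilations of $z$.

\section{Preliminaries}

\subsection{Gaussian weights and anisotropic inequalities}

Let $\cL=\Delta_h+\frac12x_h\cdot\nabla_h+1$ and $\cD(f)=\|\nabla_hf+\frac12x_hf\|_K^2$. Since
\[
\cL f=\dv_h(\nabla_hf+\tfrac12x_hf)=K^{-1}\dv_h(K\nabla_hf)+f,
\]
we have
\begin{equation}\label{D}
-\langle\cL f,f\rangle_K=\cD(f)=[f]^2-\|f\|_K^2,\qquad\|f\|_K\le[f],\qquad\|x_hf\|_K\le4[f].
\end{equation}
On $\RR^2$ we have $\cL G=0$, and the Gaussian Poincar\'e inequality reads
\begin{equation}\label{gap}
\cD(f)\ge\tfrac12\|f\|_K^2\quad\text{if }\int f\dd x_h=0 .
\end{equation}
Ladyzhenskaya's inequality on $\RR^2$ and \eqref{D} give
\begin{equation}\label{Lad}
\|K^{1/2}f\|_{L^4(\RR^2)}^2\le C\|f\|_K[f]\le C[f]^2 .
\end{equation}

\begin{lemma}
For functions on $\RR^3$ we have
\begin{gather}
\|g\|_\flat\le C\|\nabla g\|_{L^2}\quad(g\in H^1),\label{trace}\\
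\int|gf\varphi|K\le C\|g\|_\flat\|f\|_K[\varphi],\label{tri}\\
\int|g||\nabla_hf||\varphi|K\le C\|g\|_{L^2_zL^4_h}\big([f]+[\partial_zf]\big)\|K^{1/2}\varphi\|_{L^2_zL^4_h},\label{tri2}\\
\Big\|\int gf\dd z\Big\|_K^2\le C\|g\|_\flat^2\,[f]\,[zf].\label{flux}
\end{gather}
Let $y\in L^2$ be divergence free with $\nabla_hy\in L^2$. Then $\|y^3\|_\flat\le C\|\nabla_hy\|_{L^2}$, and for any function $\vartheta$ on $\RR^2$
\begin{equation}\label{sheet}
\Big|\int fy^3\dd x-\int\vartheta\,y^3(\cdot,0)\dd x_h\Big|\le C\Big(\|zf\|_K+\Big\|\int f\dd z-\vartheta\Big\|_K\Big)\|\nabla_hy\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\|g(\cdot,z)\|_{\dot H^{1/2}}^2\le2\|\nabla_hg\|_{L^2}\|\partial_zg\|_{L^2}$ and $\dot H^{1/2}(\RR^2)\subset L^4$, which gives \eqref{trace}. Inequality \eqref{tri} follows from H\"older's inequality and \eqref{Lad}. For \eqref{tri2}, use H\"older's inequality and $\sup_z[f(\cdot,z)]^2\le2[f][\partial_zf]$. For \eqref{flux}, use \eqref{Lad} and apply $\|h\|_{L^1}^2\le C\|h\|_{L^2}\|zh\|_{L^2}$ to $h(z)=[f(\cdot,z)]$.

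Incompressibility gives $\|\nabla y^3\|_{L^2}\le C\|\nabla_hy\|_{L^2}$, so \eqref{trace} applies to $y^3$. The expression in \eqref{sheet} equals
\[
\int zf\,\frac{y^3-y^3(\cdot,0)}z\dd x+\int\Big(\int f\dd z-\vartheta\Big)y^3(\cdot,0)\dd x_h .
\]
Hardy's inequality in $z$ bounds the first term. For the second, use $\|\cdot\|_{L^{4/3}(\RR^2)}\le C\|\cdot\|_K$.
\end{proof}

\subsection{Self-similar variables and the flow of a flat sheet}

The system is invariant under $(v,w,\rho)(x_h,z)\mapsto(v,-w,-\rho)(x_h,-z)$, so we assume from now on that $M>0$. Put $\tau=\log(1+t)$ and
\[
u(t,x)=e^{-\tau/2}\tilde u(\tau,e^{-\tau/2}x),\qquad\rho(t,x)=e^{-3\tau/2}\tilde\rho(\tau,e^{-\tau/2}x).
\]
Up to the Appendix we work with $(\tilde u,\tilde\rho)$ and drop the tildes. The equations become
\begin{align}
\partial_\tau u+u\cdot\nabla u+\nabla p&=\Delta_hu+\tfrac12x\cdot\nabla u+\tfrac12u+\rho e_z,\label{Su}\\
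\partial_\tau\rho+u\cdot\nabla\rho&=\cL\rho+\tfrac12\partial_z(z\rho),\label{Sr}\\
\partial_\tau\omega+u\cdot\nabla\omega&=\cL\omega+\tfrac12z\partial_z\omega+\omega\cdot\nabla u+(\partial_2\rho,-\partial_1\rho,0).\label{So}
\end{align}

Let $\mathbb P$ be the Leray projection and $U=\mathbb P(G\delta_{z=0}e_z)$. Since $\partial_z\Delta^{-1}(G\delta_{z=0})=\frac12\operatorname{sgn}(z)e^{-|z||D_h|}G$, we find
\begin{equation}\label{U}
U=\tfrac12\big(-\operatorname{sgn}(z)\nabla_h,\ |D_h|\big)e^{-|z||D_h|}G .
\end{equation}
The Fourier transform of $G$ is $e^{-|\xi_h|^2}$. Hence $U$ and its horizontal derivatives lie in $L^2\cap L^\infty$. Moreover $U^3=e^{-|z||D_h|}W_0$, so
\begin{equation}\label{W}
|U^3(x_h,z)-W_0(x_h)|\le C|z|,\qquad\|U^3\|_\flat\le\|W_0\|_{L^4}.
\end{equation}
The function $W_0$ is real analytic, nonconstant, and bounded together with its derivatives. Finally, $\Delta_h+\frac12x\cdot\nabla+\frac32$ annihilates $G\delta_{z=0}$ and commutes with $\mathbb P$. Therefore
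\begin{equation}\label{Ueq}
\Delta_hU+\tfrac12x\cdot\nabla U+\tfrac12U+\mathbb P(G\delta_{z=0}e_z)=0 .
\end{equation}

\section{A priori estimates for the temperature equation}

In this section the space variables are $(x_h,\zeta)$, and we consider the linear equation
\begin{equation}\label{L}
\partial_\tau f+v\cdot\nabla_hf+b\,\partial_\zeta f=\cL f+\tfrac12\partial_\zeta(\zeta f)+S,\qquad\dv_hv+\partial_\zeta b=0 .
\end{equation}
Equation \eqref{Sr} has this form with $(\zeta,b)=(z,w)$, and also with $(\zeta,b)=(z/M,w/M)$. We call \emph{model equation} the case $v=0$, $b=W_0$, $S=0$. All drifts and solutions are smooth, and the weighted norms below are finite; see the Appendix.

Let $\varpi=1+\zeta^2$. For a time interval $I$, put
\[
\|f\|_{\cE(I)}=\sup_I\|f\|_K+\Big(\int_I[f]^2\Big)^{1/2},\qquad
\|S\|_{\cE'(I)}=\sup_{\|\varphi\|_{\cE(I)}\le1}\Big|\int_I\langle S,\varphi\rangle_K\Big|,
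\]
and $\tn f_I=\|\varpi f\|_{\cE(I)}$, $\|S\|_{*,I}=\|\varpi S\|_{\cE'(I)}$. By \eqref{Lad}, $\|\varphi\|_{\cE(I)}$ controls $K^{1/2}\varphi$ in $L^4_\tau L^2_\zeta L^4_h$.

\begin{definition}
The drift satisfies $(H_\delta)$ on an interval $I$ of length at most one if $b=b_0+\beta$ and, on $I$,
\[
\|v\|_\flat\le\delta,\qquad|b_0-W_0|\le\delta|\zeta|,\qquad\|b_0\|_\flat\le\|W_0\|_{L^4},\qquad\int_I\|\beta\|_\flat^2\le\delta^2 .
\]
\end{definition}

\subsection{Energy and moment estimates}

\begin{lemma}\label{mom}
There is $\delta_1\in(0,1)$ such that, if $\|v\|_\flat\le\delta_1$ and $S=0$, then
\begin{gather}
\dt\|f\|_K^2+\cD(f)\le0.52\,\|f\|_K^2,\label{m0}\\
\dt\|\zeta f\|_K^2+0.45\,\|\zeta f\|_K^2+0.01\,[\zeta f]^2\le C\|b\|_\flat^2\|f\|_K^2,\label{m1}\\
\dt\|\zeta^2f\|_K+0.74\,\|\zeta^2f\|_K\le C\|b\|_\flat^2\|f\|_K.\label{m2}
\end{gather}
If $(H_{\delta_1})$ holds on $I=[s,s']$, then for any source $S$
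\begin{equation}\label{en}
\|f\|_{\cE(I)}\le C\big(\|f(s)\|_K+\|S\|_{\cE'(I)}\big),\qquad\tn f_I\le C\big(\|\varpi f(s)\|_K+\|S\|_{*,I}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $S=0$ and $f_j=\zeta^jf$. Integration by parts gives
\[
\dt\|f_j\|_K^2+2\cD(f_j)=\big(\tfrac12-j\big)\|f_j\|_K^2+\tfrac12\int v\cdot x_h\,f_j^2K+2j\int bf_{j-1}f_jK .
\]
By \eqref{tri} and \eqref{D}, the first integral is at most $C\|v\|_\flat[f_j]^2\le0.01[f_j]^2$. For $j=1,2$ the last term is at most $0.01[f_j]^2+C\|b\|_\flat^2\|f_{j-1}\|_K^2$. Now use $[f_j]^2=\cD(f_j)+\|f_j\|_K^2$ and, for $j=2$, the bound $\|f_1\|_K^2\le\|f\|_K\|f_2\|_K$. This gives \eqref{m0}--\eqref{m2}.

With a source, the same computation gives
\[
\dt\|\varpi f\|_K^2+[\varpi f]^2\le C(1+\|b\|_\flat^2)\|\varpi f\|_K^2+2\langle\varpi S,\varpi f\rangle_K,
\]
and likewise without $\varpi$. Since $\int_I\|b\|_\flat^2\le C$, Gronwall's lemma yields \eqref{en}.
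\end{proof}

\subsection{Damping of the high vertical frequencies}

Write $\hat f(x_h,k)=\int e^{-ik\zeta}f\dd\zeta$, and let $P_\Lambda$ be the projection on $|k|\le\Lambda$. The next lemma replaces the vertical diffusion.

\begin{lemma}\label{high}
For every $\eta>0$ there are $\delta\in(0,\delta_1]$ and $\Lambda\ge1$ such that, if $(H_\delta)$ holds on $[0,1]$ and $S=0$, then
\[
\|(1-P_\Lambda)f(1)\|_K\le\eta\|\varpi f(0)\|_K .
\]
\end{lemma}

\begin{proof}
Normalize $\|\varpi f(0)\|_K=1$, so that $\tn f_{[0,1]}\le C$. Let $V$ be the space of functions on $\RR^2$ with norm $[\cdot]$, and $V'$ its dual for the pairing $\langle\cdot,\cdot\rangle_K$.

\emph{Step 1: a bound on average in time.} Write \eqref{L} as
\[
\partial_\tau f+W_0\partial_\zeta f-\tfrac12\partial_\zeta(\zeta f)=\cL f+F+\partial_\zeta H,\qquad F=-\dv_h(vf),\quad H=(W_0-b)f .
\]
For fixed $(\tau,\zeta)$, \eqref{D} and \eqref{Lad} give
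\[
\|\cL f\|_{V'}\le[f],\qquad\|F\|_{V'}\le C\|v\|_\flat[f],\qquad\|H\|_{V'}\le\big(\delta|\zeta|+C\|\beta\|_\flat\big)\|f\|_K .
\]
Hence $\cL f$ is bounded in $L^2_{\tau,\zeta}V'$, and
\begin{equation}\label{FH}
\|F\|_{L^2_{\tau,\zeta}V'}+\|H\|_{L^2_{\tau,\zeta}V'}\le C\delta .
\end{equation}
The Fourier transform in $\zeta$ satisfies
\begin{equation}\label{hat}
\partial_\tau\hat f+\tfrac12k\partial_k\hat f+ikW_0\hat f=\cL\hat f+\hat F+ik\hat H .
\end{equation}
Take $\chi\in C_c^\infty(0,1)$ equal to $1$ on $[\frac13,\frac23]$. Regard $\chi(\tau)\hat f(\tau,x_h,\kappa e^{\tau/2})$ as a function of $s=2e^{\tau/2}$, and let $\psi(\lambda,x_h,\kappa)$ be its Fourier transform in $s$. Then \eqref{hat} becomes
\begin{equation}\label{psi}
i\kappa Z\psi=F_1+i\kappa H_1,\qquad Z=W_0(x_h)+\lambda/\kappa,
\end{equation}
where, by Plancherel's theorem,
\[
\|\psi\|_{L^2_{\lambda,\kappa}V}+\|F_1\|_{L^2_{\lambda,\kappa}V'}\le C,\qquad\|H_1\|_{L^2_{\lambda,\kappa}V'}\le C\delta .
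\]
Let $0<\alpha<1$. Multiplication by $Z/(Z^2+\alpha^2)$ has norm at most $C\alpha^{-2}$ on $V$. Pairing \eqref{psi} with $Z\psi/(Z^2+\alpha^2)$, we get for fixed $(\lambda,\kappa)$
\begin{equation}\label{far}
\int_{|Z|\ge\alpha}|\psi|^2K\dd x_h\le C\alpha^{-2}\big(|\kappa|^{-1}\|F_1\|_{V'}+\|H_1\|_{V'}\big)[\psi].
\end{equation}
On the remaining set, \eqref{D} and \eqref{Lad} give, for every $\ell>0$,
\[
\int_{|Z|<\alpha}|\psi|^2K\dd x_h\le\Big(\frac{16}{\ell^2}+C\sup_{c\in\RR}\big|\{|x_h|\le\ell:\ |W_0-c|<\alpha\}\big|^{1/2}\Big)[\psi]^2 .
\]
The level sets of $W_0$ are null, because $W_0$ is analytic and nonconstant. Its distribution function on a disc is therefore uniformly continuous, and the supremum tends to zero with $\alpha$. Choosing $\ell$ suitably, we bound the last integral by $\epsilon(\alpha)[\psi]^2$, where $\epsilon(\alpha)\to0$ as $\alpha\to0$.

Add this to \eqref{far} and integrate over $\lambda\in\RR$ and $|\kappa|\ge\Lambda_1\ge1$. We obtain
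\[
\int_{1/3}^{2/3}\|(1-P_{2\Lambda_1})f\|_K^2\dd\tau\le C\epsilon(\alpha)+C\alpha^{-2}\big(\Lambda_1^{-1}+\delta\big).
\]
Given $\eta'>0$, fix $\alpha$ and then $\Lambda_1$ so that, for all small $\delta$, there is $\tau_0\in[\frac13,\frac23]$ with $\|(1-P_{2\Lambda_1})f(\tau_0)\|_K\le\eta'$.

\emph{Step 2: propagation to time one.} Let $0\le\chi_0\le1$ be smooth, equal to $1$ on $[-2,2]$ and supported in $[-4,4]$. Let $g$ solve the model equation on $I=[\tau_0,1]$ with $g(\tau_0)=\chi_0(D_\zeta/\Lambda_1)f(\tau_0)$. Then $\tn g_I\le C$. Frequencies move along $k=\kappa e^{\tau/2}$, so $g=P_\Lambda g$ with $\Lambda=8\Lambda_1$. In particular $\|\partial_\zeta g\|_K+\|\zeta\partial_\zeta g\|_K\le C\Lambda$.

The difference $f-g$ solves \eqref{L} with source $-v\cdot\nabla_hg-(b-W_0)\partial_\zeta g$. By \eqref{tri} and $(H_\delta)$, this source has norm at most $C\delta\Lambda$ in $\cE'(I)$. Hence \eqref{en} gives
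\[
\|(1-P_\Lambda)f(1)\|_K\le\|f(1)-g(1)\|_K\le C(\eta'+\delta\Lambda).
\]
It suffices to choose $\eta'$, and then $\delta$, small.
\end{proof}

\subsection{Low frequencies and a uniform estimate}

For $k\in\RR$ and $s_1\le s_2\le0$, let $\Phi_k(s_2,s_1)$ be the evolution operator of
\begin{equation}\label{ode}
\partial_s\phi=\cL\phi-ike^{s/2}W_0\phi\quad\text{on }\RR^2 .
\end{equation}
It is a contraction for $\|\cdot\|_K$. Duhamel's formula and \eqref{gap} give
\begin{equation}\label{Phi}
\|\Phi_k(s_2,s_1)-e^{(s_2-s_1)\cL}\|\le C|k|e^{s_2/2},\qquad\Big\|e^{s\cL}\phi-G\int\phi\Big\|_K\le e^{-s/2}\|\phi\|_K .
\end{equation}
Since $e^{s\cL}G=G$, the limit
\begin{equation}\label{Theta}
\hat\Theta(\cdot,k)=\lim_{s\to\infty}\Phi_k(0,-s)G
\end{equation}
exists, with error at most $C|k|e^{-s/2}$, and $\|\hat\Theta(\cdot,k)\|_K\le\|G\|_K$. This defines a distribution $\Theta$ with $\|P_\Lambda\Theta\|_K\le C\Lambda^{1/2}$.

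\begin{lemma}\label{low}
Let $S=0$, and let $(H_\delta)$ hold on $I_0,\dots,I_{n-1}$ with $\delta\le\delta_1$. Then, with $m=\int f(0)$, for every $\Lambda\geq1$
\[
\|P_\Lambda(f(n)-m\Theta)\|_K\le\big(C_\Lambda e^{-n/4}+C_{\Lambda,n}\delta\big)\|\varpi f(0)\|_K .
\]
\end{lemma}

\begin{proof}
Normalize $\|\varpi f(0)\|_K=1$, and let $\phi_\kappa=\hat f(0,\cdot,\kappa)$. Then $\|\phi_0\|_K\le C$, $\int\phi_0=m$ and $\|\phi_\kappa-\phi_0\|_K\le C|\kappa|$. The solution $g$ of the model equation with $g(0)=f(0)$ satisfies
\[
\hat g(n,\cdot,k)=\Phi_k(0,-\tfrac n2)\,\Phi_k(-\tfrac n2,-n)\,\phi_{ke^{-n/2}} .
\]
By \eqref{Phi} and \eqref{Theta}, this is within $C(1+|k|)e^{-n/4}$ of $m\hat\Theta(\cdot,k)$.

By \eqref{hat}, the function $s\mapsto(\hat f-\hat g)(n+s,\cdot,ke^{s/2})$ vanishes at $s=-n$ and solves \eqref{ode} with the source $\hat F+ike^{s/2}\hat H$. The energy estimate gives
\[
\|(\hat f-\hat g)(n,\cdot,k)\|_K^2\le C_n(1+k^2)\int_{-n}^0\big(\|\hat F\|_{V'}^2+\|\hat H\|_{V'}^2\big)(n+s,ke^{s/2})\dd s .
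\]
Integrate over $|k|\le\Lambda$. Estimate \eqref{FH} holds on $[0,n]$ with a constant depending on $n$, and the claim follows.
\end{proof}

The first part of the next proposition is an inequality of Lasota--Yorke type \cite{LY}.

\begin{proposition}\label{key}
There are constants $\delta_0,c_0,\theta\in(0,1)$ and $\Lambda_0\ge1$ such that the norm $\|f\|_X=\|f\|_K+c_0\|\zeta^2f\|_K$ has the following properties.
\begin{enumerate}[(i)]
\item If $(H_{\delta_0})$ holds on $I_0$, then
\[
\|f(1)\|_X\le\tfrac12\|f(0)\|_X+\|P_{\Lambda_0}f(1)\|_K+C\|S\|_{*,I_0}.
\]
\item If $(H_{\delta_0})$ holds on $I_0,\dots,I_{n-1}$ and $\int f(\tau)=m$ for all $\tau$, then
\[
\|f(n)\|_X\le C\Big(|m|+\theta^n\|f(0)\|_X+\sum_{j<n}\theta^{n-j}\|S\|_{*,I_j}\Big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $S=0$. By \eqref{m0} and \eqref{m2}, and since $e^{-0.74}<0.48$,
\[
\|\zeta^2f(1)\|_K\le0.48\,\|\zeta^2f(0)\|_K+C_1\|f(0)\|_K
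\]
for some $C_1\ge1$. With $c_0=1/(3C_1)$ we get $c_0\|\zeta^2f(1)\|_K\le0.48\|f(0)\|_X$. Lemma~\ref{high} provides $\delta_0$ and $\Lambda_0$ such that $\|(1-P_{\Lambda_0})f(1)\|_K\le0.02\|f(0)\|_X$. This proves (i) for $S=0$.

Iterate this inequality $L$ times and use Lemma~\ref{low}:
\[
\|f(L)\|_X\le C|m|+\Big(2^{-L}+C\sum_{j=1}^L2^{j-L}e^{-j/4}+C_L\delta_0\Big)\|f(0)\|_X .
\]
Fix $L$ large and then decrease $\delta_0$, keeping $\Lambda_0$, so that the bracket is at most $\frac12$.

For general $S$, split $f$ into the homogeneous solution with the same initial value and a remainder. The remainder is bounded by \eqref{en}. This gives (i), and also
\[
\|f(L)\|_X\le\tfrac12\|f(0)\|_X+C|m|+C\sum_{j<L}\|S\|_{*,I_j}.
\]
Iterate over blocks of length $L$, and use \eqref{en} on the last incomplete block. We obtain (ii) with $\theta=2^{-1/L}$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}

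Consider the maximal smooth solution, and put
\[
a=\|\omega\|_K,\qquad A=[\omega],\qquad\mu=M^{0.35},\qquad\tau_1=2\log(1/M).
\]
By \eqref{D} and \eqref{trace},
\begin{equation}\label{aA}
a\le A,\qquad\|\nabla u\|_{L^2}+\|u\|_\flat\le Ca,\qquad\|\nabla_h\nabla u\|_{L^2}+\|\nabla_hu\|_\flat\le CA .
\end{equation}
Let $[0,\tau_*]$ be an interval on which
\begin{equation}\label{boot}
a+\|\rho\|_K\le\mu .
\end{equation}
The inequality is strict at $\tau=0$. We shall improve it to $a+\|\rho\|_K\le CM^{0.38}$. Throughout, $M$ is small and all time intervals lie in $[0,\tau_*]$. Note that $M\le CE$ and that Lemma~\ref{mom} applies to $\rho$. In particular, \eqref{m0} gives
\begin{equation}\label{diss}
\int_I[\rho]^2\le C\mu^2\quad\text{if }|I|\le1 .
\end{equation}

\emph{Step 1: the vorticity.} We have $\partial_zv=\nabla_hw+(\omega_2,-\omega_1)$, and hence $\omega^h\cdot\partial_zv=\omega^h\cdot\nabla_hw$. Together with $\partial_zw=-\dv_hv$, this shows that
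\[
|(\omega\cdot\nabla u)\cdot\omega|\le C|\nabla_hu||\omega|^2 .
\]
Pair \eqref{So} with $\omega$, and use \eqref{tri} and \eqref{aA}:
\[
\dt a^2+2\cD(\omega)+\tfrac12a^2\le CaA^2+C\|\rho\|_KA .
\]
Since $2\cD(\omega)+\frac12a^2\ge\frac12A^2$ and $a\le\mu$, we obtain
\begin{equation}\label{vort}
\dt a^2+\tfrac14A^2\le C\|\rho\|_K^2,\qquad\text{and so}\qquad a(\tau)\le E+C\sup_{[0,\tau]}\|\rho\|_K .
\end{equation}

\emph{Step 2: the velocity approaches that of a flat sheet.} Put
\[
d=u-MU,\qquad\sigma=\int\rho\dd z-MG .
\]
By \eqref{Su} and \eqref{Ueq}, and because $\int(u\cdot\nabla u)\cdot u=0$,
\[
\dt\|d\|_{L^2}^2+\tfrac12\|d\|_{L^2}^2+2\|\nabla_hd\|_{L^2}^2=2\int\rho\,d^3-2M\int G\,d^3(\cdot,0)+2M\int(u\cdot\nabla u)\cdot U .
\]
The last term is at most $CaM(M+\|d\|_{L^2})$, since $U\in L^2\cap L^\infty$. The other two are estimated by \eqref{sheet}. Thus, for some $C_2\geq1$,
\begin{equation}\label{d}
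\dt\|d\|_{L^2}^2+0.45\|d\|_{L^2}^2+\|\nabla_hd\|_{L^2}^2\le C_2\big(\|z\rho\|_K^2+\|\sigma\|_K^2\big)+C\mu M^2 .
\end{equation}
Next, $\|w\|_\flat\le C(M+\|\nabla_hd\|_{L^2})$, so \eqref{m1} gives
\begin{equation}\label{zr}
\dt\|z\rho\|_K^2+0.45\|z\rho\|_K^2+0.01[z\rho]^2\le C\mu^2\big(M^2+\|\nabla_hd\|_{L^2}^2\big).
\end{equation}
Finally, $\sigma$ has mean zero and solves $\partial_\tau\sigma=\cL\sigma-\dv_hJ$ with $J=\int v\rho\dd z$. We have $|\langle\dv_hJ,\sigma\rangle_K|\le\|J\|_K\cD(\sigma)^{1/2}$. By \eqref{gap} and \eqref{flux},
\begin{equation}\label{sig}
\dt\|\sigma\|_K^2+\tfrac12\|\sigma\|_K^2\le\|J\|_K^2\le0.01[z\rho]^2+C\mu^4[\rho]^2 .
\end{equation}
Let $Y=\|d\|_{L^2}^2+20C_2(\|z\rho\|_K^2+\|\sigma\|_K^2)$. Then $Y(0)\le CE^2$, and \eqref{d}--\eqref{sig} give
\[
Y'+0.4\,Y+\tfrac12\|\nabla_hd\|_{L^2}^2\le C\mu M^2+C\mu^4[\rho]^2 .
\]
By \eqref{diss}, the right side has integral at most $C\mu^6=CM^{2.1}$ over intervals of length at most one. Therefore, for $\tau\le\tau'\le\tau+1$,
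\begin{equation}\label{close}
\|d(\tau)\|_{L^2}^2+\int_\tau^{\tau'}\|\nabla_hd\|_{L^2}^2\le C\big(E^2e^{-0.4\tau}+M^{2.1}\big).
\end{equation}

\emph{Step 3: times $\tau\le\tau_1$.} By \eqref{m0} and \eqref{hyp},
\begin{equation}\label{early}
\|\rho(\tau)\|_K\le Ee^{0.26\tau}\le EM^{-0.52}\le M^{0.38}.
\end{equation}
Suppose now that $\tau_*>\tau_1$. By \eqref{m2} and \eqref{close},
\begin{align*}
\|z^2\rho(\tau_1)\|_K&\le Ee^{-0.74\tau_1}+C\int_0^{\tau_1}e^{-0.74(\tau_1-\tau)}\|w\|_\flat^2\,Ee^{0.26\tau}\dd\tau\\
&\le CE\big(e^{-0.74\tau_1}+M^2e^{0.26\tau_1}+E^2e^{-0.14\tau_1}\big)\le CEM^{1.48}.
\end{align*}
Define
\[
R(\tau,x_h,\zeta)=\rho(\tau,x_h,M\zeta).
\]
Then $\int R\dd x_h\dd\zeta=1$ and $\|z^j\rho\|_K=M^{j+1/2}\|\zeta^jR\|_K$. The last two estimates give
\[
\|R(\tau_1)\|_X\le CEM^{-1.02}\le CM^{-0.12}.
\]

\emph{Step 4: times $\tau\ge\tau_1$.} The function $R$ solves \eqref{L} with $S=0$ and
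\[
b=w/M=b_0+\beta,\qquad b_0=U^3(x_h,M\zeta),\qquad\beta=d^3(\tau,x_h,M\zeta)/M .
\]
We have $E^2e^{-0.4\tau_1}\le M^{2.6}$. So \eqref{W}, \eqref{aA} and \eqref{close} show that
\begin{equation}\label{Hd}
(H_\delta)\text{ holds with }\delta=CM^{0.05}\text{ on every subinterval of }[\tau_1,\tau_*]\text{ of length at most one}.
\end{equation}
Apply Proposition~\ref{key}(ii), and \eqref{en} on the last incomplete unit interval:
\begin{equation}\label{late}
\|R(\tau)\|_X\le C\big(1+M^{-0.12}\theta^{\tau-\tau_1}\big),\qquad\tau_1\le\tau\le\tau_* .
\end{equation}
Hence $\|\rho\|_K=M^{1/2}\|R\|_K\le CM^{0.38}$ for these times as well.

By \eqref{vort}, we conclude that $a+\|\rho\|_K\le CM^{0.38}\le\mu/2$ on $[0,\tau_*]$. By continuity, \eqref{boot} holds as long as the solution exists. By \eqref{vort}, $A$ is square integrable on bounded time intervals, so Proposition~\ref{cont} shows that the solution is global. In the original variables, \eqref{boot} gives the bounds of the theorem. \qed

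\section{Proof of Theorem~\ref{T2}}

Estimates \eqref{vort}, \eqref{close}, \eqref{Hd} and \eqref{late} now hold with $\tau_*=\infty$. To compare two solutions we also need one vertical derivative of the temperature.

\begin{proposition}\label{abs}
For each solution of Theorem~\ref{T1} there is $\tau_2\ge\tau_1$ such that, on every unit interval $I\subset[\tau_2,\infty)$,
\begin{equation}\label{absorb}
\tn R_I+\tn{\partial_\zeta R}_I\le C,\qquad\|\omega\|_{\cE(I)}\le CM^{1/2},\qquad\sup_I\|u-MU\|_{L^2}\le CM^{1.05}.
\end{equation}
The norms of $R$ are taken in $(x_h,\zeta)$, and those of $u$ and $\omega$ in $(x_h,z)$.
\end{proposition}

\begin{proof}
The bounds on $R$, $\omega$ and $u$ follow from \eqref{late} with \eqref{en}, from \eqref{vort}, and from \eqref{close}. Let $I=[s,s+1]$ with $s$ so large that they hold, and put $f=\partial_\zeta R$. Then $e^{-(\tau-s)/2}f$ solves \eqref{L} with source $e^{-(\tau-s)/2}S$, where
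\[
S=-\partial_\zeta v\cdot\nabla_hR+(\dv_hv)f .
\]
By \eqref{aA}, $\|\dv_hv\|_\flat\le CA$ and
\[
\|\partial_\zeta v\|_{L^2_\zeta L^4_h}=M^{1/2}\|\partial_zv\|_{L^2_zL^4_h}\le C(MaA)^{1/2}.
\]
Use \eqref{tri2} for the first term of $S$ and \eqref{tri} for the second. We get
\[
\|S\|_{*,I}\le CM^{1/2}\big(\tn R_I+\tn f_I\big).
\]
For small $M$, \eqref{en} then gives $\tn f_I\le C(\|f(s)\|_X+1)$. Since $\|P_{\Lambda_0}f\|_K\le\Lambda_0\|R\|_K\le C$, Proposition~\ref{key}(i) yields
\[
\|f(s+1)\|_X\le\big(\tfrac12e^{1/2}+CM^{1/2}\big)\|f(s)\|_X+C .
\]
The coefficient is less than $0.9$ for small $M$, and the claim follows by iteration.
\end{proof}

Equations \eqref{Su}--\eqref{Sr} are autonomous, so we may translate solutions in $\tau$.

\begin{proposition}\label{contr}
Let $(u_1,\rho_1)$ and $(u_2,\rho_2)$ be translates of solutions of Theorem~\ref{T1} with the same $M$. Assume that both satisfy \eqref{absorb} and the condition $(H_\delta)$ of \eqref{Hd} on all unit intervals of $[0,\infty)$. Then, for an absolute constant $\gamma>0$,
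\[
M^{-1}\|(u_1-u_2)(\tau)\|_{L^2}+\|(R_1-R_2)(\tau)\|_X\le Ce^{-\gamma\tau}.
\]
\end{proposition}

\begin{proof}
Put $y=(u_1-u_2)/M$, $q=R_1-R_2$ and $\varsigma=\int q\dd\zeta$, and let
\[
Y_n=\sup_{I_n}\|y\|_{L^2}+\|\nabla_hy\|_{L^2(I_n;L^2)},\qquad Q_n=\tn q_{I_n},\qquad\Sigma_n=\sup_{I_n}\|\varsigma\|_K .
\]
The norms of $y$ are taken in $(x_h,z)$. At $\tau=0$, the quantities $\|y\|_{L^2}$, $\|q\|_X$ and $\|\varsigma\|_K$ are at most $C$. The change of variable $z=M\zeta$ gives
\begin{equation}\label{dv}
\|v_1-v_2\|_{L^4(I_n;L^2_\zeta L^4_h)}\le CM^{1/2}Y_n .
\end{equation}
Below, the absolute constant $\theta<1$ is increased when necessary.

\emph{The temperature.} The function $q$ has mean zero. It solves \eqref{L} with the drift of the first solution and with
\[
S=-(v_1-v_2)\cdot\nabla_hR_2-y^3\partial_\zeta R_2 .
\]
By \eqref{tri2}, \eqref{dv}, \eqref{tri} and \eqref{absorb}, $\|S\|_{*,I_n}\le CY_n$. Proposition~\ref{key}(ii) and \eqref{en} give
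\begin{equation}\label{Q}
Q_n\le C\theta^n+C\sum_{j\le n}\theta^{n-j}Y_j .
\end{equation}

\emph{Its vertical integral.} We have $\partial_\tau\varsigma=\cL\varsigma-\dv_hJ$, where $J=\int\big(v_1q+(v_1-v_2)R_2\big)\dd\zeta$. Use \eqref{flux} for the first term, and \eqref{dv} with \eqref{Lad} for the second. This gives
\[
\Big(\int_{I_n}\|J\|_K^2\Big)^{1/2}\le CM^{1/2}(Q_n+Y_n).
\]
The first inequality in \eqref{sig} holds for $\varsigma$, and hence
\begin{equation}\label{Sg}
\Sigma_n\le C\theta^n+CM^{1/2}\sum_{j\le n}\theta^{n-j}(Q_j+Y_j).
\end{equation}

\emph{The velocity.} By \eqref{Su},
\[
\dt\|y\|_{L^2}^2+\tfrac12\|y\|_{L^2}^2+2\|\nabla_hy\|_{L^2}^2=-2\int\big(y^h\cdot\nabla_hu_2+y^3\partial_zu_2\big)\cdot y+\frac2M\int(\rho_1-\rho_2)y^3 .
\]
Let $a$ and $A$ refer to $u_2$. The first integral is at most
\[
\big(\|\nabla_hu_2\|_\flat\|y\|_{L^2}+\|y^3\|_\flat\|\partial_zu_2\|_{L^2}\big)\|y\|_{L^2_zL^4_h}\le C\big(A\|y\|_{L^2}+a\|\nabla_hy\|_{L^2}\big)\big(\|y\|_{L^2}+\|\nabla_hy\|_{L^2}\big).
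\]
By \eqref{sheet} with $\vartheta=0$, the last term is at most $C(M^{1/2}\|\zeta q\|_K+\|\varsigma\|_K)\|\nabla_hy\|_{L^2}$. Therefore
\[
\dt\|y\|_{L^2}^2+\big(\tfrac14-CA^2\big)\|y\|_{L^2}^2+\|\nabla_hy\|_{L^2}^2\le C\big(M\|\zeta q\|_K^2+\|\varsigma\|_K^2\big).
\]
Since $\int_{I_n}A^2\le CM$, Gronwall's lemma gives
\begin{equation}\label{Y}
Y_n\le C\theta^n+C\sum_{j\le n}\theta^{n-j}\big(\Sigma_j+M^{1/2}Q_j\big).
\end{equation}

Fix $N$, let $Y^*=\max_{n\le N}\theta^{-n/2}Y_n$, and define $Q^*$ and $\Sigma^*$ in the same way. By \eqref{Q}--\eqref{Y},
\[
Q^*\le C+CY^*,\qquad\Sigma^*\le C+CM^{1/2}(Q^*+Y^*),\qquad Y^*\le C+C\Sigma^*+CM^{1/2}Q^* .
\]
Thus $Y^*\le C+CM^{1/2}Y^*$. For small $M$, both $Y^*$ and $Q^*$ are bounded independently of $N$. This proves the claim with $e^{-\gamma}=\theta^{1/2}$.
\end{proof}

We can now prove the theorem. Apply Proposition~\ref{contr} to the translates of one solution by $\tau_2$ and by $\tau_2+h$, with $h\ge0$ arbitrary. We find that $(u,R)(\tau)$ converges in $L^2\times X$, at the rate $e^{-\gamma\tau}$, to a pair $(U_M,R_M)$. Applied to two different solutions, the proposition shows that the limit depends only on $M$. In the original variables this is assertion (ii).

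By \eqref{absorb}, $U_M\in H^1$. Since $X\subset L^1$, we have $\int R_M=1$. Strong convergence in $L^2$ allows us to pass to the limit in \eqref{Su}--\eqref{Sr}. The limit is thus a stationary solution, which means that $(u_M,\rho_M)$ solves \eqref{B}. As $t\to0$, $u_M(t)\to0$ in $L^2$ and $\rho_M(t)\rightharpoonup M\delta_{x=0}$.

To identify the symmetry and the sign, take $u_0=0$ and $\rho_0=M\phi$, where $\phi\ge0$ is a fixed radial test function of integral one. These data satisfy \eqref{hyp} for small $M$. By uniqueness, the solution is invariant under rotations about the vertical axis and under reflections in planes containing it. It is therefore axisymmetric without swirl, and $\rho\ge0$ by the maximum principle. The limit inherits these properties, which proves (i).

It remains to prove (iii). By \eqref{absorb}, $\|U_M/M-U\|_{L^2}\le CM^{0.05}$ and $\|R_M\|_X\le C$. Apply Lemma~\ref{low} to $R$ on $[\tau-n,\tau]$ and let $\tau\to\infty$:
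\[
\|P_\Lambda(R_M-\Theta)\|_K\le C_\Lambda e^{-n/4}+C_{\Lambda,n}M^{0.05}.
\]
So $P_\Lambda R_M\to P_\Lambda\Theta$ as $M\to0$, for every $\Lambda$. In the same way, Lemma~\ref{high} gives for each $\eta>0$ a number $\Lambda$ with $\|(1-P_\Lambda)R_M\|_K\le C\eta$ for all small $M$. Hence $\|R_M-\Theta\|_K\to0$. The bound in $X$ upgrades this to convergence in $L^1$, so $\Theta$ is a probability density. The case $M<0$ follows by the reflection of Section~2.2, with $R_M=R_{|M|}$. \qed

\appendix
\section{Appendix}

The classical energy method for inviscid flows (see \cite[Chapter~3]{MB}) applies to \eqref{B}, since the dissipation has a good sign and the buoyancy is a linear term of order zero. It gives a unique maximal solution in $\bigcap_mC([0,T^*);H^m)$, whose $H^3$ norm is unbounded if $T^*<\infty$. In this appendix we use the original variables.

\begin{proposition}\label{cont}
If $T^*<\infty$, then $\sup_{t<T^*}\|\nabla u\|_{L^2}^2+\int_0^{T^*}\|\nabla_h\nabla u\|_{L^2}^2\dd t=\infty$.
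\end{proposition}

\begin{proof}
Suppose that this quantity is finite. Let $f=(u,\rho)$, $E_m=\|f\|_{H^m}$ and $D_m=\|\nabla_hf\|_{H^m}$. We show by induction that $E_m\in L^\infty(0,T^*)$ and $D_m\in L^2(0,T^*)$. For $m=0$ this is the energy estimate. We use the inequality
\begin{equation}\label{an}
\int|g_1g_2g_3|\le C\big(\|g_1\|_{L^2}\|\partial_zg_1\|_{L^2}\|g_2\|_{L^2}\|\nabla_hg_2\|_{L^2}\|g_3\|_{L^2}\|\nabla_hg_3\|_{L^2}\big)^{1/2},
\end{equation}
obtained by placing $g_1$ in $L^\infty_zL^2_h$ and $g_2,g_3$ in $L^2_zL^4_h$.

Differentiate the temperature equation once. Apply \eqref{an} to $\nabla v\cdot\nabla_h\rho$ with $g_1=\nabla_h\rho$, and to $\nabla w\,\partial_z\rho$ with $g_1=\nabla w$. This gives
\[
\frac{\mathrm d}{\mathrm dt}\|\nabla\rho\|_{L^2}^2+\|\nabla_h\nabla\rho\|_{L^2}^2\le C\|\nabla u\|_{L^2}\|\nabla_h\nabla u\|_{L^2}\|\nabla\rho\|_{L^2}^2,
\]
which settles $m=1$.

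Let $m\ge2$ and $|\alpha|\le m$. Since $\nabla w=(\nabla_hw,-\dv_hv)$, each term of the commutator $[\partial^\alpha,u\cdot\nabla]f$ is a product of components of $\nabla_h\nabla^if$ and $\nabla^jf$, with $j\ge1$ and $i+j\le m$. By \eqref{an}, its pairing with $\partial^\alpha f$ is at most
\[
C(D_iD_{i+1}E_jD_jE_mD_m)^{1/2}\le CD_{m-1}E_mD_m .
\]
To check the last inequality, treat separately the cases $j=m$, $i=0$ and $j\le m-1$. Hence $(E_m^2)'+D_m^2\le C(1+D_{m-1}^2)E_m^2$, and the induction proceeds. The bound on $E_3$ contradicts $T^*<\infty$.
\end{proof}

Finally we justify the weighted estimates. On $[0,T]$ with $T<T^*$, the vector $f=(\rho,\nabla\rho,\omega)$ satisfies $|(\partial_t+u\cdot\nabla-\Delta_h)f|\le C_T|f|$, where $C_T$ depends on the solution. For $N\ge0$ let
\[
\Psi=\frac{|x_h|^2}{8(1+t)}+N\log(1+z^2).
\]
Since $u$ is bounded, $\partial_t\Psi+u\cdot\nabla\Psi+\frac32|\nabla_h\Psi|^2\le C_{T,N}$. Perform the energy estimate with the bounded weight $e^{2\min(\Psi,n)}$ and let $n\to\infty$. We get $e^\Psi f\in L^\infty(0,T;L^2)$ and $e^\Psi\nabla_hf\in L^2(0,T;L^2)$. Thus the weighted norms used above are finite, and the corresponding energy identities hold.

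The same argument covers the auxiliary solutions in Section~3. Indeed, \eqref{L} is the self-similar form of a linear transport equation with horizontal diffusion, whose drift is bounded together with all its derivatives. The identity for $d$ in Section~4 may be derived in the original variables, where $(1+t)^{-1/2}U(x/\sqrt{1+t})$ and its horizontal derivatives are $C^1$ in time with values in $L^2$.

\begin{thebibliography}{99}
\bibitem{BM} L.~Brandolese and C.~Mouzouni, A short proof of the large time energy growth for the Boussinesq system, arXiv:1703.00793.
\bibitem{BS} L.~Brandolese and M.~E.~Schonbek, Large time decay and growth for solutions of a viscous Boussinesq system, Trans. Amer. Math. Soc. 364 (2012).
\bibitem{CW} C.~Cao and J.~Wu, Global regularity for the two-dimensional anisotropic Boussinesq equations with vertical dissipation, Arch. Ration. Mech. Anal. 208 (2013).
\bibitem{Ch} D.~Chae, Global regularity for the 2D Boussinesq equations with partial viscosity terms, Adv. Math. 203 (2006).
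\bibitem{CDGG} J.-Y.~Chemin, B.~Desjardins, I.~Gallagher and E.~Grenier, Fluids with anisotropic viscosity, M2AN Math. Model. Numer. Anal. 34 (2000).
\bibitem{DP} R.~Danchin and M.~Paicu, Global existence results for the anisotropic Boussinesq system in dimension two, Math. Models Methods Appl. Sci. 21 (2011).
\bibitem{DH} P.~Dreyfuss and H.~Houamed, Uniqueness result for the 3-D Navier--Stokes--Boussinesq equations with horizontal dissipation, arXiv:1904.00437.
\bibitem{DW} L.~Du and M.~Wan, Global stability for the 3D anisotropic Boussinesq system in the whole space, arXiv:2612.03895.
\bibitem{F} M.~Fujii, Large time behavior of solutions to the 3D anisotropic Navier--Stokes equation, arXiv:2108.11940.
\bibitem{FL} M.~Fujii and Y.~Li, Linear and nonlinear stability for the 3D stratified Boussinesq equations with the horizontal viscosity and diffusivity, arXiv:2410.08494.
\bibitem{GW} Th.~Gallay and C.~E.~Wayne, Invariant manifolds and the long-time asymptotics of the Navier--Stokes and vorticity equations on $\RR^2$, Arch. Ration. Mech. Anal. 163 (2002).
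\bibitem{GLPS} F.~Golse, P.-L.~Lions, B.~Perthame and R.~Sentis, Regularity of the moments of the solution of a transport equation, J. Funct. Anal. 76 (1988).
\bibitem{HR} T.~Hmidi and F.~Rousset, Global well-posedness for the Navier--Stokes--Boussinesq system with axisymmetric data, arXiv:0912.1353.
\bibitem{H} L.~H\"ormander, Hypoelliptic second order differential equations, Acta Math. 119 (1967).
\bibitem{HL} T.~Y.~Hou and C.~Li, Global well-posedness of the viscous Boussinesq equations, Discrete Contin. Dyn. Syst. 12 (2005).
\bibitem{JYW} R.~Ji, L.~Yan and J.~Wu, Optimal decay for the 3D anisotropic Boussinesq equations near the hydrostatic balance, Calc. Var. Partial Differential Equations 61 (2022).
\bibitem{KP} G.~Karch and N.~Prioux, Self-similarity in viscous Boussinesq equations, Proc. Amer. Math. Soc. 136 (2008).
\bibitem{LY} A.~Lasota and J.~A.~Yorke, On the existence of invariant measures for piecewise monotonic transformations, Trans. Amer. Math. Soc. 186 (1973).
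\bibitem{MB} A.~J.~Majda and A.~L.~Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.
\bibitem{MZ} C.~Miao and X.~Zheng, On the global well-posedness for the Boussinesq system with horizontal dissipation, Comm. Math. Phys. 321 (2013); arXiv:1203.1372.
\bibitem{PS} B.~Perthame and P.~E.~Souganidis, A limiting case for velocity averaging, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).
\bibitem{T} G.~I.~Taylor, Dispersion of soluble matter in solvent flowing slowly through a tube, Proc. Roy. Soc. London Ser. A 219 (1953).
\bibitem{YZZ} T.~Yu, Y.~Zhong and N.~Zhu, Stability of the 3D Boussinesq equations with horizontal viscosity and one-directional thermal diffusion, arXiv:2612.10408.
\end{thebibliography}
\end{document}
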